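\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Fil}{{\mathrm{Fil}}}
\newcommand{\cris}{{\mathrm{cris}}}
\newcommand{\st}{{\mathrm{st}}}
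\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}

\begin{document}
\title{Crystalline representations are defined by finitely many identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite extension $K$ of $\bQ_p$, we show that there are $[K:\bQ_p]+2$ elements of $\bZ_p[[G_K]]$ whose vanishing characterises the crystalline representations with Hodge--Tate weights in a given interval, in all dimensions at once. The same holds for semistable representations. For finite flat group schemes over $\calO_K$, we show that a finite list of defining identities exists if and only if $e<p-1$.
\end{abstract}
\tableofcontents

\section{Introduction}

Crystalline representations are defined through a period ring, and the definition says little about the relations which their matrices satisfy. Still, once the Hodge--Tate weights are bounded, being crystalline is a Zariski closed condition in families, by Kisin \cite{Kis08} and Berger--Colmez \cite{BC08}. On the deformation space of one residual representation it is therefore given by finitely many equations. Those equations depend on the residual representation, and in particular on the dimension.

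One may ask whether a single finite list of equations works for all representations. This is the finite basis problem, familiar from the theory of group and ring identities, for the classes of $p$-adic Hodge theory. We have not seen it stated in print in this setting. In this note we solve it for crystalline representations, for semistable representations and for finite flat group schemes.

Let $K/\bQ_p$ be an extension of degree $n=ef$, with ring of integers $\calO_K$, uniformiser $\pi$, residue field $k$ and ramification index $e$. Write $G=G_K$ and $\Lambda=\bZ_p[[G]]$. Unless stated otherwise, a representation is a continuous finite dimensional $\bQ_p$-representation of $G$, and a lattice is a $G$-stable $\bZ_p$-lattice. The cyclotomic character has Hodge--Tate weight $1$. Fix integers $a\leq b$, and let $\calV$ be the class of crystalline (resp.\ semistable) representations with weights in $[a,b]$.

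The closest earlier result is the following theorem of Liu, which was conjectured by Fontaine \cite{Fon97}.

\begin{thm}[{\cite{Liu07}}]\label{Liu}
Let $T$ be a lattice in a representation $V$. Suppose that for every $m$, the module $T/p^m$ is a quotient of a lattice in some member of $\calV$. Then $V\in\calV$.
\end{thm}

Conditions stable under subquotients and direct sums were introduced into deformation theory by Ramakrishna \cite{Ram93}, and can be encoded by ideals of $\Lambda$ (see \cite{WWE19}). We use the following language.

\begin{dfn}
An identity of a class of $\Lambda$-modules is an element of $\Lambda$ killing every member of the class. A class of representations (resp.\ of finite $\Lambda$-modules) is defined by a subset $\Theta\subseteq\Lambda$ if it consists of all the representations (resp.\ finite modules) killed by $\Theta$. It is finitely based if it is defined by a finite set.
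\end{dfn}

Theorem \ref{Liu} says that $\calV$ is defined by the ideal of all its identities. The ring $\Lambda$ is not Noetherian, so no finiteness follows formally.

A count of parameters shows that a few generic identities exclude every \emph{irreducible} representation outside $\calV$. This count fails for extensions. If $V',V''\in\calV$ have dimensions $d',d''$, then an identity imposes only $d'd''$ conditions on an extension of $V''$ by $V'$, while the pair may move in a family whose dimension is of order $d'^2+d''^2$. We will instead construct identities out of the Bloch--Kato exponential and Tate duality. They lie in $\Lambda$ because of the following bound, in which the rank plays no role.

\begin{prop}[Proposition \ref{periods}]
For each $h\geq0$ there is a constant $c=c(K,h)$ such that every lattice in a semistable representation with weights in $[-h,h]$ has a period matrix which, together with its inverse, has entries in $p^{-c}t^{-h}\bigoplus_{j=0}^{2h}A_{\cris}(\log[\pi^\flat])^j$.
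\end{prop}

The proof uses Kisin's modules \cite{Kis06} and Dwork's trick. Estimates independent of the rank were obtained by these methods in \cite{Liu07,Liu12}.

For a finite field $\bF$ of characteristic $p$ and $\bar\rho:G\to\GL_d(\bF)$, let $\rho^\Box:G\to\GL_d(R^\Box_{\bar\rho})$ be the universal framed deformation, and let $R^{\calV}_{\bar\rho}$ be Kisin's $\bZ_p$-flat quotient of $R^\Box_{\bar\rho}$ attached to $\calV$. Let $\calF$ be the class of finite $\Lambda$-modules which are generic fibres of finite flat commutative group schemes over $\calO_K$. We can now state the main result.

\begin{thm}[Theorems \ref{main1}, \ref{main2}, \ref{main3}]\label{main}
\leavevmode
\begin{enumerate}
\item There are $\theta_1,\dots,\theta_{n+2}\in\Lambda$ such that a representation $V$, of any dimension, belongs to $\calV$ if and only if $\theta_1V=\dots=\theta_{n+2}V=0$. No set of fewer than $n$ elements defines $\calV$.
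\item For every $d$ and $\bar\rho$, the ring $R^{\calV}_{\bar\rho}$ is the maximal $\bZ_p$-flat quotient of $R^\Box_{\bar\rho}$ over which the matrices $\rho^\Box(\theta_i)$ vanish.
\item The class $\calF$ is finitely based if and only if $e<p-1$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $L/K$ be finite. Applying part (1) to $\bZ_p[[G_L]]\subseteq\Lambda$ shows that the representations with weights in $[a,b]$ which become crystalline, or semistable, over $L$ are also finitely based. One has to fix $L$, because no nonzero element of $\Lambda$ kills all representations with finite image.
\end{rmk}

\section*{AI disclosure}
This note was written by an AI system and has not been refereed.

\section{Universal identities}

Put $N=n+2$. By a theorem of Jannsen \cite[Theorem 7.4.1]{NSW08}, we can fix topological generators $g_1,\dots,g_N$ of $G$. Let $I$ be the closed two-sided ideal of identities of $\calV$, let $I_2$ be the closure of $I^2$, and put $A=\Lambda/I$. For $V\in\calV$, let $A_V$ be the image of $\Lambda$ in $\End(V)$.

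\begin{lem}\label{defined}
We have $A=\varprojlim_{V\in\calV}A_V$, and $\calV$ is defined by $I$.
\end{lem}
\begin{proof}
The kernels of the maps $\Lambda\to A_V$ form a filtered family of closed ideals with intersection $I$. Compactness gives the first claim, and shows that every open ideal containing $I$ contains one of these kernels. So if $I$ kills a lattice $T$ of rank $d$, then each $T/p^m$ is a quotient of some $A_V^d$. As a left module, $A_V$ is a lattice in a subrepresentation of $V^{\dim V}$. Now apply Theorem \ref{Liu}.
\end{proof}

The main step concerns extensions.

\begin{prop}\label{extensions}
There are $\theta_1,\dots,\theta_N\in I$ with the following property: an extension of two members of $\calV$ which is killed by all the $\theta_i$ belongs to $\calV$. This property depends only on the $\theta_i$ modulo $I_2$.
\end{prop}

The proof needs some preparation on periods. Let $C=\widehat{\overline K}$. Fix a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and embed $\frakS=W(k)[[u]]$ in $\Ainf$ by $u\mapsto[\pi^\flat]$. Let $E\in\frakS$ be the Eisenstein polynomial of $\pi$, and let $\calS\subseteq A_\cris$ be the $p$-completed divided power envelope of $(E)$. Write $K_0=W(k)[1/p]$ and $B_\st=B_\cris[\ell]$, where $\ell=\log[\pi^\flat]$. We recall Kisin's theorem in covariant form.

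\begin{thm}[{\cite[1.2.6, 1.3.15, 2.1.5, 2.1.15]{Kis06}, see also \cite[\S2]{Liu12}}]\label{Kisin}
Let $M$ be a lattice in a semistable representation $V$ with weights in $[-r,0]$. There is a $\varphi$-stable finite free $\frakS$-submodule $\frakM\subseteq M\otimes\Ainf$ with the following properties.
\begin{enumerate}
\item $\frakM\otimes_\frakS W(C^\flat)=M\otimes W(C^\flat)$, and $E^r$ kills the cokernel of $\varphi^*\frakM\to\frakM$.
\item The reduction map of $\calS[1/p]\otimes_{\varphi,\frakS}\frakM$ along $\calS\to W(k)$, $u\mapsto0$, has a unique $K_0$-linear $\varphi$-equivariant section. The image of this section in $V\otimes B_\cris$, under $1\otimes\varphi$, equals the image of $D_\st(V)\subseteq V\otimes B_\st$ under $\ell\mapsto0$.
\end{enumerate}
\end{thm}

A \emph{period matrix} of a lattice $M\subseteq V$ is a matrix whose columns are the coordinates of a $K_0$-basis of $D_\st(V)$ in a $\bZ_p$-basis of $M$. From now on, a \emph{constant} is an integer which does not depend on the lattice or on its rank.

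\begin{prop}\label{periods}
For each $h\geq0$ there is a constant $c$ such that every lattice $M$ in a semistable representation with weights in $[-h,h]$ has a period matrix $Y$ for which $Y$ and $Y^{-1}$ have entries in $p^{-c}t^{-h}\bigoplus_{j=0}^{2h}A_\cris\ell^j$.
\end{prop}
\begin{proof}
Put $r=2h$ and replace $M$ by $M(-h)$, which multiplies period matrices by $t^h$. The weights now lie in $[-r,0]$, and we must find $Y$ such that $Y$ and $t^rY^{-1}$ have entries in $p^{-c}\bigoplus_{j\leq r}A_\cris\ell^j$.

Let $Y_0\in M_d(\Ainf)$ be the matrix of a basis of $\frakM$. Then $\varphi(Y_0)=Y_0F$, where $F$ and $E^rF^{-1}$ lie in $M_d(\frakS)$. Let $\mu=[\epsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$, so that $\xi\Ainf=E\Ainf$. The matrix $Z=\varphi^{-1}(\mu)^rY_0^{-1}$ over $W(C^\flat)$ satisfies
\[
\varphi(Z)=(\xi^rF^{-1})Z,\qquad \xi^rF^{-1}\in M_d(\Ainf).
\]
Reduce modulo $p^s$, and let $w$ be the least valuation of a Teichm\"uller coefficient of an entry of $Z$. The elements whose coefficients all have valuation at least $w$ form an $\Ainf$-submodule of $W_s(C^\flat)$. So $pw\geq w$, that is, $w\geq0$. Hence $Z\in M_d(\Ainf)$, and therefore $\mu^r\varphi(Y_0)^{-1}\in M_d(\Ainf)$.

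Put $F_1=\varphi(F)$, and let $F_0\in M_d(W(k))$ be its constant term. Both $\varphi(E)/p$ and $E(0)/p$ are units of $\calS$, so $F_1^{-1}$ and $F_0^{-1}$ lie in $p^{-r}M_d(\calS)$. Also $F_1-F_0\in u^pM_d(\frakS)$. Define $U_0=1$ and
\[
U_s=F_1\varphi(F_1)\cdots\varphi^{s-1}(F_1)\cdot\varphi^{s-1}(F_0)^{-1}\cdots\varphi(F_0)^{-1}F_0^{-1}.
\]
Since $u^{ep}\in p\calS$, both $U_{s+1}-U_s$ and $U_{s+1}^{-1}-U_s^{-1}$ have entries in
\[
p^{-r(s+1)}u^{p^{s+1}}\calS\subseteq p^{\lfloor p^s/e\rfloor-r(s+1)}\calS .
\]
Thus $U_s$ converges to an invertible matrix $U$, and $U^{\pm1}\in p^{-c_0}M_d(\calS)$ for a constant $c_0$. It satisfies $F_1\varphi(U)=UF_0$ and reduces to $1$ along $\calS\to W(k)$. So it is the matrix of the section in Theorem \ref{Kisin}. Hence there is a period matrix $Y$ whose value at $\ell=0$ is $\tilde Y=\varphi(Y_0)U$. As $t/\mu\in B^+_\cris$, the matrices $\tilde Y$ and $t^r\tilde Y^{-1}$ have entries in $p^{-c_1}A_\cris$ for a constant $c_1$.

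The derivation $d/d\ell$ preserves $D_\st(V)$. So $Y=\tilde Y\exp(\ell\mathsf N)$, where $\mathsf N\in M_d(K_0)$ is, up to sign, the matrix of the monodromy operator. The Frobenius slopes lie in $[0,r]$, so $\mathsf N^{r+1}=0$. Fix $g\in G$ with $g(\ell)=\ell+\lambda t$ and $\lambda\in\bZ_p\setminus\{0\}$. If $\rho(g)\in\GL_d(\bZ_p)$ is its matrix on $M$, then $\rho(g)g(Y)=Y$ gives
\[
\exp(\lambda t\mathsf N)=g(\tilde Y)^{-1}\rho(g)^{-1}\tilde Y.
\]
The entries of this matrix lie in $p^{-2c_1}t^{-r}A_\cris\cap\bigoplus_{j\leq r}K_0t^j$. This is a fixed finitely generated $\bZ_p$-module, since $A_\cris$ is $p$-adically separated. So the denominators of the matrices $\mathsf N^j/j!$ are bounded by a constant. The required bounds on $Y$ and on $Y^{-1}=\exp(-\ell\mathsf N)\tilde Y^{-1}$ follow.
\end{proof}

Next we recall the results of Bloch and Kato. The exact sequence
\begin{equation}\label{fundamental}
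0\to\bQ_p\to B_\cris\xrightarrow{x\mapsto((1-\varphi)x,\ x)}B_\cris\oplus B_\dR/B_\dR^+\to0
\end{equation}
gives a connecting map $\delta:D_\cris(V)\oplus D_\dR(V)\to H^1(G,V)$.

\begin{thm}[{\cite[Proposition 3.8, Corollary 3.8.4]{BK90}}]\label{BK}
Let $V$ be de Rham.
\begin{enumerate}
\item The image of $\delta$ is $H^1_f(G,V)$, and the image of $\delta(0,-)$ is $H^1_e(G,V)$. The kernel of $\delta$ consists of the pairs $((1-\varphi)x,x+y)$ with $x\in D_\cris(V)$ and $y\in\Fil^0D_\dR(V)$.
\item Under Tate duality, the orthogonal complements of $H^1_f(G,V^*(1))$ and $H^1_e(G,V^*(1))$ are $H^1_f(G,V)$ and $H^1_g(G,V)$ respectively.
\end{enumerate}
\end{thm}

Put $h=b-a$. Let $\calW$ be the category of crystalline (resp.\ semistable) representations with weights in $[-h,h]$, and write $H^1_*$ for $H^1_f$ (resp.\ $H^1_g$). An extension of $V''\in\calV$ by $V'\in\calV$ belongs to $\calV$ if and only if its class lies in $H^1_*(G,\Hom(V'',V'))$. In the semistable case this is a theorem of Hyodo, see \cite[Th\'eor\`eme 6.2]{Ber02}.

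\begin{lem}\label{kappa}
There are linear maps $\kappa:H^1(G,V)\to V^N$, natural in $V\in\calW$, such that $\ker\kappa=H^1_*(G,V)$ and such that $\kappa$ sends the image of $H^1(G,M)$ into $M^N$ for every lattice $M\subseteq V$.
\end{lem}
\begin{proof}
Put $m=2h+1$, and consider the $\bQ_p$-Banach spaces $B=t^{-m}B^+_\cris$ and $Q=t^{-m}B_\dR^+/B_\dR^+$. The map $B\to Q$ is surjective, and $1-\varphi:\Fil^0B\to B$ is surjective with kernel $\bQ_p$ by \cite[Th\'eor\`eme 5.3.7]{Fon94}. So \eqref{fundamental} restricts to an exact sequence
\[
0\to\bQ_p\to B\to B\oplus Q\to0.
\]
Fix a continuous $\bQ_p$-linear section $\sigma:B\oplus Q\to B$. For any representation $V$ and any $w\in(V\otimes(B\oplus Q))^G$, set
\[
z_w(g)=(g-1)(1\otimes\sigma)(w)\in V.
\]
This cocycle represents the image of $w$ under the connecting map. It is linear in $w$ and natural in $V$. It also satisfies the following bound.
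\begin{itemize}
\item[$(*)$] For each bounded $\bZ_p$-submodule $L\subseteq B\oplus Q$ there is a constant $c$ such that $z_w(G)\subseteq p^{-c}M$ whenever $M\subseteq V$ is a lattice and $w\in M\otimes L$.
\end{itemize}
Indeed, $\sigma(L)$ lies in some $B^\circ=p^{-c'}t^{-m}A_\cris$, which is $G$-stable. So $z_w$ takes values in $M\otimes(B^\circ\cap\bQ_p)$.

We first construct a natural injection $\iota:D_\dR(V)\to V^N$. The weights of $V(h+1)$ are positive, so $\Fil^0D_\dR(V(h+1))$ and $D_\cris(V(h+1))^{\varphi=1}$ vanish. By Theorem \ref{BK}, the map $\delta(0,-)$ is injective for $V(h+1)$. Identify the vector spaces underlying $V$ and $V(h+1)$ by the basis of $\bZ_p(1)$ used to define $t$. For $y\in D_\dR(V)$, we have $t^{-h-1}y\in D_\dR(V(h+1))$, and we put
\[
\iota(y)=\bigl(z_w(g_1),\dots,z_w(g_N)\bigr),\qquad w=(0,t^{-h-1}y).
\]
A continuous cocycle vanishing at all the $g_i$ is zero, so $\iota$ is injective.

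We next construct a natural map $j:H^1(G,V)\to D_\dR(V)$ with kernel $H^1_*$. Write $V^\dagger=V^*(1)$, and define $\varepsilon:D_\dR(V^\dagger)\to H^1(G,V^\dagger)$ as follows. In the semistable case let $\varepsilon(y)=\delta(0,y)$, which has image $H^1_e$. In the crystalline case let $\mathrm{pr}=e^{-1}\mathrm{Tr}_{K/K_0}\otimes1$ be the projection of $D_\dR(V^\dagger)=K\otimes_{K_0}D_\cris(V^\dagger)$ onto $D_\cris(V^\dagger)$, and let
\[
\varepsilon(y)=\delta(\mathrm{pr}(y),\,y-\mathrm{pr}(y)).
\]
Modulo $\ker\delta$, every pair $(x,y)$ is equivalent to one with $\mathrm{pr}(y)=0$, and then $\delta(x,y)=\varepsilon(x+y)$. So $\varepsilon$ has image $H^1_f$. In both cases, let $j$ be the transpose of $\varepsilon$ with respect to Tate duality and to the perfect pairing
\[
D_\dR(V)\times D_\dR(V^\dagger)\to K\xrightarrow{\mathrm{Tr}}\bQ_p.
\]
By Theorem \ref{BK}, we have $\ker j=H^1_*(G,V)$.

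It remains to bound $\iota\circ j$. Given a lattice $M\subseteq V$, choose $Y$ as in Proposition \ref{periods}. Let $\calD\subseteq D_\dR(V)$ be the $\calO_K$-span of the corresponding basis, and let $\calD^\dagger\subseteq D_\dR(V^\dagger)$ be the $\calO_K$-span of the dual basis. The resulting period matrices of $M(h+1)$ and $M^*(1)$ are $t^{-h-1}Y$ and the transpose of $t^{-1}Y^{-1}$. Their entries lie in $p^{-c}t^{-m}\bigoplus_{i\leq2h}A_\cris\ell^i$, whose $\calO_K$-span has bounded image in $Q$. In the crystalline case they even lie in the bounded subset $p^{-c}t^{-m}A_\cris$ of $B$.

By $(*)$, there is a constant $c_1$ such that $\iota(\calD)\subseteq p^{-c_1}M^N$ and such that $p^{c_1}\varepsilon(\calD^\dagger)$ comes from $H^1(G,M^*(1))$. The Tate pairing between $H^1(G,M)$ and $H^1(G,M^*(1))$ takes values in $\bZ_p$. Hence $j$ sends the image of $H^1(G,M)$ into $p^{-c_1}\mathfrak d^{-1}\calD$, where $\mathfrak d$ is the different of $K/\bQ_p$. So $\kappa=p^{c_2}\iota\circ j$ has the required properties for a suitable constant $c_2$.
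\end{proof}

We now turn $\kappa$ into elements of $\Lambda$, using noncommutative differentials as in \cite{CQ95}. By a \emph{lattice bimodule} we mean a continuous $A$-bimodule $M$ which is finite free over $\bZ_p$, with $\bZ_p$ acting centrally. Let $G$ act on it by conjugation.

We claim that $M[1/p]\in\calW$. Let $A_1$ and $A_2$ be the quotients of $\Lambda$ acting faithfully on the left and on the right of $M$. Then $M$ is a quotient of a finite sum of copies of $A_1\otimes A_2$. The left modules $A_1[1/p]$ and $\Hom(A_2,\bQ_p)$ are killed by $I$, so they lie in $\calV$ by Lemma \ref{defined}. The claim follows.

A continuous $\bZ_p$-linear derivation $\partial:\Lambda\to M$ gives a cocycle $g\mapsto\partial(g)g^{-1}$. We denote its class in $H^1(G,M[1/p])$ by $[\partial]$.

\begin{lem}\label{represent}
There are $\theta_1,\dots,\theta_N\in I$ such that $\kappa([\partial])=(\partial\theta_1,\dots,\partial\theta_N)$ for every lattice bimodule $M$ and every continuous derivation $\partial:\Lambda\to M$.
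\end{lem}
\begin{proof}
Let $\Omega$ be the kernel of the multiplication $\Lambda\widehat\otimes_{\bZ_p}\Lambda\to\Lambda$, and write $dx=x\otimes1-1\otimes x$. Let $\bar\Omega$ be the quotient of $\Omega$ by the closure of $I\Omega+\Omega I$. A pair $(M,\partial)$ gives a continuous bimodule map
\[
f_\partial:\bar\Omega\to M,\qquad\textstyle\sum x\otimes y\mapsto\sum\partial(x)y,
\]
and $f_\partial\circ d=\partial$. Consider the closed set
\[
\Sigma_\partial=\{\omega\in\bar\Omega^N: f_\partial(\omega)=\kappa([\partial])\}.
\]
The image $M_0$ of $f_\partial$ is a lattice bimodule containing $\partial(\Lambda)$. By Lemma \ref{kappa} applied to $M_0$ and by naturality, $\kappa([\partial])\in M_0^N$. So $\Sigma_\partial$ is nonempty. Naturality also gives $\Sigma_\partial\cap\Sigma_{\partial'}=\Sigma_{\partial\oplus\partial'}$. As $\bar\Omega$ is compact, there is an element $(\omega_1,\dots,\omega_N)$ common to all the $\Sigma_\partial$.

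For $V\in\calV$, take $M=A_V\otimes A_V$ and $\partial x=x\otimes1-1\otimes x$. This derivation is inner, so $[\partial]=0$, and $f_\partial$ is the natural map. Thus each $\omega_i$ maps to zero in $\varprojlim_VA_V\otimes A_V=A\widehat\otimes A$.

Finally, $d(I)$ is a closed sub-bimodule of $\bar\Omega$. The rule $x\otimes y\mapsto(dx)y$ defines a continuous map $A\widehat\otimes A\to\bar\Omega/d(I)$, whose composite with $\bar\Omega\to A\widehat\otimes A$ is the projection. Hence $\omega_i=d\theta_i$ for some $\theta_i\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extensions}]
Take the $\theta_i$ of Lemma \ref{represent}. Let $V$ be an extension of $V''\in\calV$ by $V'\in\calV$. Choose a lattice $T\subseteq V$, let $T'$ and $T''$ be the induced lattices, and split $T=T'\oplus T''$ over $\bZ_p$. The upper right block of the action of $\Lambda$ is a derivation $\partial:\Lambda\to\Hom(T'',T')$, and $[\partial]$ is the class of the extension. If the $\theta_i$ kill $V$, then all the $\partial\theta_i$ vanish. So $\kappa([\partial])=0$, whence $[\partial]\in H^1_*$ and $V\in\calV$. The last assertion holds because $I_2$ kills every such extension.
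\end{proof}

The freedom to add elements of $I_2$ takes care of the irreducible representations.

\begin{prop}\label{irreducible}
For any $\theta_1,\dots,\theta_N\in\Lambda$, there are $\eta_1,\dots,\eta_N\in I_2$ such that every irreducible representation killed by all the $\theta_i+\eta_i$ belongs to $\calV$.
\end{prop}
\begin{proof}
Let $V\notin\calV$ be irreducible. By Lemma \ref{defined} we have $IV=V$, so $I_2V=V$. Choose an irreducible quotient $\rho$ of $V\otimes\overline\bQ_p$, of dimension $d$. By Burnside's theorem, the span of $\rho(I_2)$ is a nonzero ideal of $M_d(\overline\bQ_p)$, hence is all of it. Any element killing $V$ kills $\rho$. So it suffices to find $\eta\in I_2^N$ such that the $\theta_i+\eta_i$ do not all vanish on any $\rho$ for which $\rho(I_2)$ spans the matrix algebra.

After conjugation, such a $\rho$ is a point of the rigid generic fibre of one of the countably many rings $R^\Box_{\bar\rho}$. It lies in the Zariski open subset $\mathcal U$ where the image of $I_2$ spans $M_d$. Every point $\rho_x$ of $\mathcal U$ is absolutely irreducible, and $\rho_x\not\cong\rho_x(1)$ by comparing determinants. So $H^2(G,\mathrm{ad}\,\rho_x)=0$. The tangent space at $x$ embeds in $Z^1(G,\mathrm{ad}\,\rho_x)$, and the Euler characteristic formula gives
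\begin{equation}\label{dimension}
\dim\mathcal U\leq(n+1)d^2<Nd^2.
\end{equation}

As $R^\Box_{\bar\rho}$ is Noetherian, $\mathcal U$ is a countable union of affinoids $X$ with the following property: there are $\gamma_1,\dots,\gamma_{d^2}\in I_2$ whose images form a basis of $M_d(\calO(X))$. Put
\[
\mathcal B_X=\{\eta\in I_2^N:\text{ for some }x\in X,\ \rho_x(\theta_i+\eta_i)=0\text{ for all }i\}.
\]
By Baire's theorem for the compact space $I_2^N$, it is enough to show that each $\mathcal B_X$ is closed and has empty interior.

We have $\eta\notin\mathcal B_X$ exactly when the entries of the matrices $\rho^\Box(\theta_i+\eta_i)$ generate the unit ideal of the Banach algebra $\calO(X)$. This is an open condition, since $\Lambda\to M_d(\calO(X))$ is continuous.

Now fix $\eta$ and $s\geq0$. Write
\[
\rho^\Box(\theta_i+\eta_i)=-\sum_jF_{ij}\,\rho^\Box(\gamma_j),\qquad F_{ij}\in\calO(X).
\]
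For $t_{ij}\in p^s\bZ_p$, the point $(\eta_i+\sum_jt_{ij}\gamma_j)_i$ lies in $\mathcal B_X$ exactly when the $Nd^2$ functions $F_{ij}-t_{ij}$ have a common zero. Choose the $t_{ij}$ one at a time, so that $F_{ij}-t_{ij}$ does not vanish identically on any irreducible component of the zero locus of the previous functions. Each step excludes only finitely many values, and lowers the dimension of that locus unless it is already empty. By \eqref{dimension}, the final locus is empty. As $s$ is arbitrary, $\eta$ is not an interior point of $\mathcal B_X$.
\end{proof}

\begin{thm}\label{main1}
The class $\calV$ is defined by $n+2$ elements of $\Lambda$, and not by fewer than $n$.
\end{thm}
\begin{proof}
Take the $\theta_i$ of Proposition \ref{extensions} and replace them by the $\theta_i+\eta_i$ of Proposition \ref{irreducible}. They lie in $I$, so they kill $\calV$. Conversely, suppose they kill $V\neq0$. If $V$ is irreducible, then $V\in\calV$ by Proposition \ref{irreducible}. Otherwise $V$ is an extension of two smaller representations killed by the $\theta_i$. These lie in $\calV$ by induction on the dimension, so $V\in\calV$ by Proposition \ref{extensions}.

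For the lower bound, consider the extensions of $\bQ_p(a)$ by itself. They form the space $H^1(G,\bQ_p)$ of dimension $n+1$, and those in $\calV$ form the line of unramified classes. Each identity of $\calV$ imposes at most one linear condition on this space. So at least $n$ are needed.
\end{proof}

\begin{thm}\label{main2}
Let $\theta_1,\dots,\theta_{n+2}$ define $\calV$. For any $\bar\rho$, let $R$ be the quotient of $R^\Box_{\bar\rho}$ by the entries of the $\rho^\Box(\theta_i)$. Then $R/R[p^\infty]=R^{\calV}_{\bar\rho}$.
\end{thm}
\begin{proof}
Let $B$ be a finite $\bQ_p$-algebra. By \cite{Kis08}, a map $R^\Box_{\bar\rho}\to B$ factors through $R^{\calV}_{\bar\rho}$ exactly when the resulting representation on $B^d$ lies in $\calV$. By the choice of the $\theta_i$, this happens exactly when the map factors through $R$. An ideal of $R^\Box_{\bar\rho}[1/p]$ is determined by its images modulo the powers of maximal ideals, and these quotients are finite $\bQ_p$-algebras. So $R[1/p]=R^{\calV}_{\bar\rho}[1/p]$, which proves the claim.
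\end{proof}

\section{Finite flat group schemes}

We turn to the class $\calF$, which is stable under subquotients and finite direct sums. Let $J$ be its ideal of identities. The compactness argument in Lemma \ref{defined} shows that $\calF$ is defined by $J$. Every closed ideal of $\Lambda$ is an intersection of open ideals. So $\calF$ is finitely based exactly when $J$ is finitely generated as a closed two-sided ideal.

\begin{thm}\label{main3}
The class $\calF$ is finitely based if and only if $e<p-1$.
\end{thm}

The construction in Section 2 loses a power of $p$, so it cannot decide this. For $e\geq p-1$, we will find infinitely many independent identities among the commutators in wild inertia. A related phenomenon for groups of bounded ramification was found by Gordeev \cite{Gor81}.

Let $P\subseteq G$ be the wild inertia group, let $\omega$ be the mod $p$ cyclotomic character, and put $v=\frac{pe}{p-1}-1>0$. Ramification groups are numbered as in \cite{Ser79}.

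\begin{lem}\label{commutator}
For $\sigma\in G^v$ and $\tau\in P$, we have $\sigma\tau-\tau\sigma\in J+p\Lambda$.
\end{lem}
\begin{proof}
It suffices to show that $\sigma$ and $\tau$ commute on any $T\in\calF$ killed by $p$. Let $\Gamma$ be the image of $G$ in $\mathrm{Aut}(T)$. Fontaine's bound \cite[Th\'eor\`eme A]{Fon85} says that $\Gamma^w=1$ for $w>v$. Write $\Gamma^v=\Gamma_i$, where $i\geq1$ is the ceiling of the lower index corresponding to $v$. Then $\Gamma_{i+1}=1$, and $[\Gamma_1,\Gamma_i]\subseteq\Gamma_{i+1}$ by \cite[IV, Proposition 10]{Ser79}.
\end{proof}

Let $\bF$ be a finite field of characteristic $p$ and $\chi:G\to\bF^\times$ a character. Call a class in $H^1(G,\bF(\chi))$ \emph{flat} if the corresponding extension of $\bF$ by $\bF(\chi)$ lies in $\calF$. Membership in $\calF$ can be checked over a finite unramified extension, because a module embeds in the induction of its restriction, and the latter has a model given by Weil restriction. In particular, $\calF$ is stable under unramified twists.

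\begin{lem}\label{classes}
Let $\eta:G\to\bF^\times$ be unramified.
\begin{enumerate}
\item There is a flat class in $H^1(G,\bF(\omega\eta))$ which is nonzero on $G^v$.
\item If $e\geq p-1$, there is a flat class in $H^1(G,\bF(\eta))$ which is nonzero on $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $K'/K$ be the extension cut out by $\eta$, with residue field $k'$ and group $\Delta$ of order prime to $p$. Put $U^i=1+\pi^i\calO_{K'}$. Kummer theory embeds $(U^1\otimes\bF(\eta))^\Delta$ in $H^1(G,\bF(\omega\eta))$, and these classes are flat because they come from units. This space surjects onto
\[
(U^1/U^2\otimes\bF(\eta))^\Delta=(k'\otimes_{\bF_p}\bF(\eta))^\Delta,
\]
which is nonzero by the normal basis theorem. Choose a class with nonzero image. Over $K'$, one of its $\bF_p$-coordinates is the Kummer class of some $x\in U^1\setminus U^2$. By the standard computation for Kummer extensions of degree $p$, the wild upper break of $K'(\zeta_p,x^{1/p})/K'$ is $\frac{pe}{p-1}-1=v$. So the class is nonzero on $G^v$.

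(2) Since $\pi^{p-1}$ divides $p$, there is a group scheme $H$ with affine algebra $\calO_K[x]/(x^p-\pi^{p-1}x)$ by \cite{TO70}. It has generic fibre $\bZ/p$ and is not \'etale. The unramified twist $H_\eta=H\otimes_{\bF_p}\bF(\eta)$ is then a non-\'etale model of $\bF(\eta)$.

For a finite flat group scheme of order $q$ over $\calO_K$, the ratio $|H^1|/|H^0|$ of the orders of its flat cohomology groups is the $q$-th root of the index of its discriminant ideal in $\calO_K$. This is the Euler characteristic formula of Mazur--Roberts \cite{MR70}, see \cite[III, Theorem 1.14]{Mil06}. Hence
\[
|H^1_{\rm fppf}(\calO_K,H_\eta)|>|H^0(G,\bF(\eta))|=|H^1_{\rm ur}(G,\bF(\eta))|.
\]
The group on the left embeds in $H^1(G,\bF(\eta))$ as an $\bF$-subspace of flat classes. So it contains a class which is nonzero on inertia. This class is nonzero on $P$, as tame inertia has order prime to $p$.
\end{proof}

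For $e<p-1$, we count generators of $J$ by deforming Breuil--Kisin modules over noncommutative rings. In this range, \cite[Corollaire 3.3.6]{Ray74}, \cite[Theorem 2.3.5]{Kis06} and Cartier duality give an exact covariant equivalence $T\mapsto\frakM(T)$ from $\calF$ to the following category. Its objects are the finitely generated $u$-torsion free $\frakS$-modules $\frakM$ killed by a power of $p$, with a linear map $\varphi^*\frakM\to\frakM$ whose cokernel is killed by $E$. The length of $\frakM(T)/u$ over $W(k)$ equals the length of $T$ over $\bZ_p$.

\begin{lem}\label{generators}
Assume $e<p-1$. For every finite simple $\Lambda$-bimodule $S$, there are at most $|S|^{nf+n+2}$ continuous bimodule maps $J\to S$.
\end{lem}
\begin{proof}
Suppose first that $JS\neq0$. The left action of $\Lambda$ on $S$ factors through a simple ring, so some $x\in J$ acts on the left as the identity. Any bimodule map $\psi:J\to S$ satisfies $\psi(\theta)=\psi(x\theta)=\psi(x)\theta$. So there are at most $|S|$ such maps. The case $SJ\neq0$ is symmetric.

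Now assume $JS=SJ=0$. Any finite set of maps $J\to S$ factors through the image $X$ of $J$ in some finite quotient ring $B$ of $\Lambda$, where $X^2=0$ and $S$ is a bimodule over $\bar B=B/X$. So it suffices to bound the number of bimodule maps $X\to S$.

For a finite $\bZ_p$-algebra $D$, write $\frakS_D=\frakS\otimes_{\bZ_p}D^{\rm op}$. The left module $\bar B$ lies in $\calF$, and right multiplication makes $\frakM=\frakM(\bar B)$ an $\frakS_{\bar B}$-module. By exactness, $\frakM\otimes_{\bar B}T=\frakM(T)$ for every finite left $\bar B$-module $T$. The functor $T\mapsto\frakM(T)/u$ is exact and $|\frakM(T)/u|=|T|^f$. So the right $\bar B$-module $\frakM/u$ is projective, and is in fact isomorphic to $\bar B^f$, as one sees by taking $T$ simple. It is then projective over $W(k)\otimes\bar B^{\rm op}$, because $W(k)$ is \'etale over $\bZ_p$. As $\frakM$ is $u$-torsion free and $u$-complete, it is a projective $\frakS_{\bar B}$-module generated by $f$ elements.

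Lift $\frakM$ to a finite projective $\frakS_B$-module $\tilde\frakM$. By projectivity, we can choose $\frakS_B$-linear maps
\[
\alpha:\varphi^*\tilde\frakM\to\tilde\frakM,\qquad\beta:\tilde\frakM\to\varphi^*\tilde\frakM
\]
such that $\alpha$ lifts the Frobenius of $\frakM$ and $\alpha\beta\equiv E$ modulo $X$. Then $\gamma=\alpha\beta-E$ may be viewed as a map $\frakM\to\frakM\otimes_{\bar B}X$. To a bimodule map $\psi:X\to S$ we attach
\[
o(\psi)=(1\otimes\psi)\circ\gamma\bmod E\ \in\ \Hom_{\frakS_{\bar B}}(\frakM,\frakM(S)/E).
\]
The map $o$ is additive. Since $p$ kills $S$, we have $|\frakM(S)/E|=|S|^n$. So the target of $o$ has at most $|S|^{nf}$ elements.

Suppose $o(\psi)=0$. Let $B_\psi=(B\ltimes S)/\{(x,-\psi(x)):x\in X\}$. This is a square zero extension of $\bar B$ by $S$, and the natural map $B\to B_\psi$ restricts to $\psi$ on $X$. On $\frakM_\psi=\tilde\frakM\otimes_BB_\psi$ we have $\alpha\beta=E(1+\gamma')$ for some $\gamma':\frakM\to\frakM(S)$. As $\gamma'^2=0$, we get $\alpha\beta(1-\gamma')=E$. So $(\frakM_\psi,\alpha)$ is isomorphic to $\frakM(T)$ for some $T\in\calF$ with a commuting right action of $B_\psi$.

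By exactness $T/TS\cong\bar B$, and comparing lengths gives $|T|=|B_\psi|$. So any lift of $1\in\bar B$ is a basis of the right $B_\psi$-module $T$. The left action on $T$ is therefore a homomorphism $\Lambda\to B_\psi$ which kills $J$ and lifts $\Lambda\to\bar B$. Subtracting it from the natural map $\Lambda\to B_\psi$, we obtain a continuous derivation $\Lambda\to S$ whose restriction to $J$ induces $\psi$. A derivation is determined by its values at $g_1,\dots,g_N$. Hence $|\ker o|\leq|S|^{n+2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume $e<p-1$, and put $r=nf+n+2$. A finite module $Z$ over a finite ring is generated by $r$ elements if $|\Hom(Z,S)|\leq|S|^r$ for all simple modules $S$, as one sees modulo the radical. By Lemma \ref{generators}, every finite quotient of the bimodule $J$ is thus generated by $r$ elements. By compactness, $J$ is topologically generated by $r$ elements.

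Assume now that $e\geq p-1$, and suppose that $J$ is generated by $r$ elements as a closed two-sided ideal. Fix a nontrivial unramified character $\eta_0:G\to\overline\bF_p^\times$. Choose unramified characters $\eta_1,\dots,\eta_{r+1}$ such that the $2r+2$ characters $\eta_i$ and $\omega\eta_0\eta_i^{-1}$, for $1\leq i\leq r+1$, are pairwise distinct. Let $\bF$ be a finite field containing all their values.

By Lemma \ref{classes}, there are flat classes
\[
a_i\in H^1(G,\bF(\eta_i)),\qquad b_i\in H^1(G,\bF(\omega\eta_0\eta_i^{-1}))
\]
with $a_i|_P\neq0$ and $b_i|_{G^v}\neq0$. The cup product of $b_i$ and $a_i$ lies in $H^2(G,\bF(\omega\eta_0))$, which vanishes by Tate duality. So there is a representation
\[
\rho_i=\begin{pmatrix}\omega\eta_0&b_i&x_i\\0&\eta_i&a_i\\0&0&1\end{pmatrix}:G\to\GL_3(\bF),
\]
where $a_i$ and $b_i$ now also denote the matrix entries giving the two extensions. Extend it to $\Lambda$.

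The two dimensional subrepresentation and quotient of $\rho_i$ lie in $\calF$, so $J$ acts only through the corner $x_i$. It follows that
\[
x_i(g\theta g')=\omega\eta_0(g)\,x_i(\theta)\qquad(\theta\in J,\ g,g'\in G).
\]
Hence a linear combination of the $x_i$ vanishes on $J$ once it vanishes on the $r$ generators. So there are $c_i\in\bF$, not all zero, such that $\sum_ic_ix_i$ vanishes on $J$, and therefore on $J+p\Lambda$. By Lemma \ref{commutator},
\[
0=\sum_ic_i\,x_i(\sigma\tau-\tau\sigma)=\sum_ic_i\bigl(b_i(\sigma)a_i(\tau)-a_i(\sigma)b_i(\tau)\bigr)
\]
for all $\sigma\in G^v$ and $\tau\in P$.

The nonzero homomorphisms $a_i|_P$ and $b_i|_P$ are eigenvectors for the conjugation action of $G$, with pairwise distinct characters. So they are linearly independent. Fixing $\sigma$ and letting $\tau$ vary, we get $c_ib_i(\sigma)=0$ for every $i$. Since $b_i|_{G^v}\neq0$, all the $c_i$ vanish. This is a contradiction.
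\end{proof}

\begin{rmk}
For the crystalline class with $[a,b]=[0,1]$, we have $I=J$. Indeed, its lattices are the Tate modules of $p$-divisible groups \cite[Corollary 2.2.6]{Kis06}, and every finite flat commutative group scheme of $p$-power order embeds in a $p$-divisible group \cite[Th\'eor\`eme 3.1.1]{BBM82}. So for $e\geq p-1$, the identities of Theorem \ref{main1} cannot be chosen to generate $I$. We do not know whether they can be chosen to generate a closed ideal containing $p^cI$ for some $c$, nor whether $n$ identities always suffice. Because of Baire's theorem, our proof does not give a formula for them.
\end{rmk}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{WWE19}
\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.
\bibitem[BC08]{BC08} L. Berger and P. Colmez, Familles de repr\'esentations de de Rham et monodromie $p$-adique, \emph{Ast\'erisque} 319 (2008).
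\bibitem[Ber02]{Ber02} L. Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, \emph{Invent. Math.} 148 (2002).
\bibitem[BK90]{BK90} S. Bloch and K. Kato, $L$-functions and Tamagawa numbers of motives, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.
\bibitem[CQ95]{CQ95} J. Cuntz and D. Quillen, Algebra extensions and nonsingularity, \emph{J. Amer. Math. Soc.} 8 (1995).
\bibitem[Fon85]{Fon85} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbf Z$, \emph{Invent. Math.} 81 (1985).
\bibitem[Fon94]{Fon94} J.-M. Fontaine, Le corps des p\'eriodes $p$-adiques, \emph{Ast\'erisque} 223 (1994).
\bibitem[Fon97]{Fon97} J.-M. Fontaine, Deforming semistable Galois representations, \emph{Proc. Natl. Acad. Sci. USA} 94 (1997).
\bibitem[Gor81]{Gor81} N. L. Gordeev, Infinity of the number of relations in the Galois group of maximal $p$-extensions with bounded ramification of a local field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 45 (1981).
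\bibitem[Kis06]{Kis06} M. Kisin, Crystalline representations and $F$-crystals, in \emph{Algebraic geometry and number theory}, Progr. Math. 253, Birkh\"auser, 2006.
\bibitem[Kis08]{Kis08} M. Kisin, Potentially semi-stable deformation rings, \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem[Liu07]{Liu07} T. Liu, Torsion $p$-adic Galois representations and a conjecture of Fontaine, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007).
\bibitem[Liu12]{Liu12} T. Liu, Lattices in filtered $(\varphi,N)$-modules, \emph{J. Inst. Math. Jussieu} 11 (2012).
\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.
\bibitem[MR70]{MR70} B. Mazur and L. Roberts, Local Euler characteristics, \emph{Invent. Math.} 9 (1970).
\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.
\bibitem[Ram93]{Ram93} R. Ramakrishna, On a variation of Mazur's deformation functor, \emph{Compositio Math.} 87 (1993).
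\bibitem[Ray74]{Ray74} M. Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$, \emph{Bull. Soc. Math. France} 102 (1974).
\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem[TO70]{TO70} J. Tate and F. Oort, Group schemes of prime order, \emph{Ann. Sci. \'Ecole Norm. Sup.} 3 (1970).
\bibitem[WWE19]{WWE19} P. Wake and C. Wang-Erickson, Deformation conditions for pseudorepresentations, \emph{Forum Math. Sigma} 7 (2019).
\end{thebibliography}
\end{document}
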